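\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{\bf The exact error rate of the chi-square approximation to likelihood ratio tests in the $\beta$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the accuracy of the chi-square approximation to the likelihood ratio statistic in the $\beta$-model on $n$ nodes. Suppose that $r\ge(\log n)^4$ parameters are tested and every edge has variance at least $1/b$. For a specified null $H_0:\beta_i=\beta_i^0$, $i=1,\ldots,r$, the worst-case Kolmogorov distance has the exact order $\min\{1,\,b/\sqrt r,\,\sqrt r\,b^2/n\}$. For a homogeneous null $H_0:\beta_1=\cdots=\beta_r$, it has the exact order $\min\{1,\,\sqrt r\,b/n\}$, provided that $b\le n/(\log n)^8$ or $r\ge(\log n)^{16}$. Nothing else is assumed about sparsity or degree heterogeneity. For bounded parameters, both rates are $\sqrt r/n$. These results answer a question of Yan, Li, Xu, Yang and Zhu, who proved convergence without a rate under stronger conditions. The proof combines an $\ell_1$ bound for the inverse Fisher information with a Fourier analysis of a quartic polynomial in the edges.
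\end{abstract}

\section{Introduction}

In the $\beta$-model [\cite{CDS}], each of the $n$ nodes of an undirected graph carries a real parameter $\beta_i$. The edge indicators $a_{ij}$, $1\le i<j\le n$, are independent, with
\[
p_{ij}=\PP(a_{ij}=1)=\mu(\beta_i+\beta_j),\qquad \mu(x)=e^x/(1+e^x).
\]
It is a basic model for degree heterogeneity. Since it has $n$ parameters and fewer than $n^2$ binary observations, classical theory does not justify its likelihood ratio test (LRT).

\cite{YLXYZ} studied the LRT for the specified null $\beta_i=\beta_i^0$, $i=1,\ldots,r$, and the homogeneous null $\beta_1=\cdots=\beta_r$. Let $1/b_n$ and $1/c_n$ be the smallest and largest edge variances. Their main theorem says that twice the log-likelihood ratio, centered by $r$ and divided by $\sqrt{2r}$, is asymptotically standard normal under the respective conditions
\begin{equation}\label{eq-old}
b_n^5/c_n^2=o\big(r^{1/2}/(\log n)^2\big),\qquad b_n^{15}/c_n^9=o\big(r^{1/2}/(\log n)^3\big).
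\end{equation}
They asked for the rate at which the Kolmogorov distance to the chi-square distribution vanishes, and whether \eqref{eq-old} can be relaxed. This distance is the largest error in a reported $p$-value. We obtain the following answers for $r\ge(\log n)^4$ and $b_n\le n/(\log n)^8$, a range that contains \eqref{eq-old}.

\begin{itemize}
\item Under the homogeneous null, the distance is $O(\sqrt r\,b_n/n)$. Under the specified null, it is $O(\min\{b_n/\sqrt r,\ \sqrt r\,b_n^2/(nc_n)\})$. The constants are absolute.
\item The resulting worst-case rates in $(n,r,b_n)$ are attained. Erd\H{o}s--R\'enyi graphs are extremal for the homogeneous null. For the specified null, graphs with hubs among the tested nodes can be much worse.
\item For bounded parameters the rate is $\sqrt r/n$. When $r=o(n)$, this is of smaller order than $n^{-1/2}$, which is the size of the atoms of a single degree.
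\end{itemize}

Two difficulties arise. First, each maximized log-likelihood contains an error produced by all $n$ parameters. We must identify the part that survives in their difference, although the edge variances may differ by a power of $n$. Second, the degrees are discrete, and the random error of the quadratic approximation can be much larger than the rate we seek. We treat the first problem by covering the edges with blocks on which the variances are comparable to a rank-one matrix. We treat the second by showing that the cubic term cancels at low frequencies and does not prevent decay at high frequencies.

\subsection{Related work}

Consistency and asymptotic normality of the maximum likelihood estimator (MLE) are due to \cite{CDS} and \cite{YX}. \cite{VW} show that it exists with high probability when $b_n$ is at most a small multiple of $n/\log n$. The closest work on testing, besides \cite{YLXYZ}, is \cite{NB}. They obtain the limiting null distribution and power of the LRT for a simple null with bounded parameters, also for hypergraphs.

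For general models of growing dimension, see \cite{Portnoy}, \cite{SCC} and \cite{He}. For logistic regression with $p$ parameters and $N$ observations, \cite{NSSU} give an error bound of order $p/\sqrt N$ for the ordinary likelihood ratio. This quantity does not vanish in the $\beta$-model.

Several of our tools have a history. The quartic expansion and the formula for its mean go back to \cite{Lawley} and \cite{Cordeiro}, and \cite{YLXYZ} also expand to fourth order. Symmetrization and splitting for quadratic forms are due to \cite{Gotze} and \cite{BG}. Subsamples whose size depends on the frequency appear in \cite{CJ}, and differential equations for characteristic functions in \cite{Tikh}. Level sets were used to obtain $\ell_1$ bounds in electrical networks by \cite{KM} and, for the Bradley--Terry model, by \cite{HLX}.

Section \ref{sec-main} states the results, Section \ref{sec-disc} describes what remains open, and Section \ref{sec-proof} contains all proofs.

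\section{Error rates in Wilks-type theorems for the $\beta$-model}\label{sec-main}

With $d_i=\sum_{j\ne i}a_{ij}$, the log-likelihood is
\[
\ell(\bs\beta)=\sum_i\beta_id_i-\sum_{i<j}\log(1+e^{\beta_i+\beta_j}).
\]
At the true parameter, put $v_{ij}=p_{ij}(1-p_{ij})$ for $i\ne j$, and
\[
v_{ii}=\sum_{j\ne i}v_{ij},\qquad b_n=\max_{i\ne j}v_{ij}^{-1},\qquad c_n=\min_{i\ne j}v_{ij}^{-1}.
\]
Thus $b_n\ge c_n\ge4$. Let $2\le r\le n$, let $\Theta_0$ be the null parameter space, and let $k$ be its codimension. So $k=r$ for the specified null and $k=r-1$ for the homogeneous null. Define
\[
\Lambda=2\Big\{\sup_{\R^n}\ell-\sup_{\Theta_0}\ell\Big\},\qquad
K(\bs\beta)=\sup_x\big|\PP(\Lambda\le x)-\PP(\chi^2_k\le x)\big|.
\]
The error is governed by
\begin{equation}\label{eq-tau}
\tau=\begin{cases}\min\{b_n,\ rb_n^2/(nc_n)\}&\text{under the specified null},\\ rb_n/n&\text{under the homogeneous null}.\end{cases}
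\end{equation}

\begin{theorem}\label{thm-upper}
There is an absolute constant $C$ such that, under either null, if $b_n\le n/(\log n)^8$, then
\begin{equation}\label{eq-main}
K(\bs\beta)\le C\Big\{\frac{\tau}{\sqrt r}+\frac{b_n\log n}{n}+\exp(-r^{1/4})\Big\}.
\end{equation}
If also $r\ge(\log n)^4$, the first term dominates, and the following hold.
\begin{itemize}
\item[(a)] Under the specified null, $K(\bs\beta)\le 3C\min\{b_n/\sqrt r,\ \sqrt r\,b_n^2/(nc_n)\}$.
\item[(b)] Under the homogeneous null, $K(\bs\beta)\le 3C\sqrt r\,b_n/n$.
\end{itemize}
\end{theorem}

Since $\tau\le b_n$, either condition in \eqref{eq-old} makes the bound vanish. Hence Theorem \ref{thm-upper} contains Theorem 1 of \cite{YLXYZ}. For example, let $r\asymp n$ and let all edge probabilities have the same small order. That theorem needs a density above $n^{-1/6}$ for the specified null and above $n^{-1/12}$ for the homogeneous null. Here any density of larger order than $n^{-1/2}$ suffices.

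The next theorem gives matching lower bounds.

\begin{theorem}\label{thm-lower}
There are absolute constants $c,r_0>0$ such that the following hold for $r_0\le r\le n$ and $4\le b\le n/(\log n)^8$.
\begin{itemize}
\item[(a)] There is a $\bs\beta$ with $b_n\le b$ such that, for the specified null with $\beta_i^0=\beta_i$,
\[
K(\bs\beta)\ge c\min\{1,\ b/\sqrt r,\ \sqrt r\,b^2/n\}.
\]
\item[(b)] There is a $\bs\beta$ with equal coordinates and $b_n\le b$ such that, for both nulls,
\[
K(\bs\beta)\ge c\min\{1,\ \sqrt r\,b/n\}.
\]
\end{itemize}
\end{theorem}

Let $K_S(n,r,b)$ be the supremum of $K(\bs\beta)$ over all specified nulls and all parameters satisfying them with $b_n\le b$. Define $K_H(n,r,b)$ likewise for the homogeneous null.

\begin{corollary}\label{cor}
For $n$ larger than an absolute constant, $(\log n)^4\le r\le n$ and $b\ge4$,
\[
K_S(n,r,b)\asymp\min\Big\{1,\frac b{\sqrt r},\frac{\sqrt r\,b^2}{n}\Big\}.
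\]
If in addition $b\le n/(\log n)^8$ or $r\ge(\log n)^{16}$, then
\[
K_H(n,r,b)\asymp\min\Big\{1,\frac{\sqrt r\,b}{n}\Big\}.
\]
\end{corollary}

For $b\le n/(\log n)^8$, this restates the two theorems. Larger $b$ are covered by monotonicity, because in the stated cases the rate already equals $1$ at $b=n/(\log n)^8$.

We note two consequences. First, the distance between the standardized $\chi^2_k$ and the normal distribution has order $r^{-1/2}$. So when $\tau\to0$ and $r\ge(\log n)^4$, the normal approximation has error of order $r^{-1/2}$, and the chi-square approximation improves on it by a factor $O(\tau)$.

Second, the homogeneous null is the easier one, in contrast to what \eqref{eq-old} suggests. For the specified null, the worst-case rate is largest at $r\asymp n/b$, where it is $\min\{1,(b^3/n)^{1/2}\}$. The cause is an incidental parameter bias in the sense of \cite{NS}. A tested hub accumulates the squared estimation errors of its many low-degree neighbors. Under the homogeneous null, all tested nodes receive the same bias, and it cancels.

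\section{Discussion}\label{sec-disc}

We have found the worst-case order of the error when at least $(\log n)^4$ parameters are tested. For smaller $r$ we do not prove a matching upper bound. The bound \eqref{eq-main} still vanishes if $r\to\infty$ and $\tau=o(\sqrt r)$. For fixed $r$, however, the exact rate involves counting lattice points in a perturbed ellipsoid, and we leave it open.

We have not optimized the powers of $\log n$. The dependence on $c_n$ in Theorem \ref{thm-upper}(a) is attained when $c_n\asymp1$ and when $c_n\asymp b_n$, and we do not claim that it is optimal in between.

\section{Appendix}\label{sec-proof}

Below, $C$ and $c$ are positive absolute constants that may change between occurrences, and $|Y|_p=(\E|Y|^p)^{1/p}$. Only $2\le p\le8$ is used. Write
\[
l=\log n,\qquad \delta=b_n/n\le l^{-8},\qquad R=\{1,\ldots,r\}.
\]
By \eqref{eq-tau}, $k\delta\le r\delta\le\tau$. We may assume that $n$ exceeds an absolute constant, since $\tau/\sqrt r\ge4/n$.

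An \emph{array} is a vector indexed by the pairs $e=\{i,j\}$. Products and powers of arrays are entrywise. Define
\[
\bar a_e=a_e-p_e,\quad \xi_e=\bar a_e/v_e,\quad \gamma_e=1-2p_e,\quad \lambda_e=1-6v_e,\quad \sigma_{ij}^2=v_{ii}^{-1}+v_{jj}^{-1}.
\]
We use the inner product $\ip{w}{w'}=\sum_ev_ew_ew'_e$, with norm $\|\cdot\|$. Note that $\|\sigma\|^2=n$.

For $\phi\in\R^n$, let $(X\phi)_{ij}=\phi_i+\phi_j$. Let $P$ and $P_0$ be the orthogonal projections onto $\M=X\R^n$ and $\M_0=X(\Theta_0-\bs\beta)$, and let $\Pi=P-P_0$. Define the kernel $g_e=(g_{ef})_f$ by $(Pw)_e=\ip{g_e}{w}$. Define $g^0_e$ from $P_0$ and $m_e=g_e-g_e^0$ from $\Pi$ in the same way. The three kernels are symmetric and positive semidefinite, and
\[
g_{ee}=\|g_e\|^2=\max_{0\ne w\in\M}w_e^2/\|w\|^2,
\]
with the same identities for the other two projections. Also $\ip{m_e}{g^0_f}=0$ and $\sum_ev_em_{ee}=k$.

Under the specified null, call every array \emph{admissible}. Under the homogeneous null, call an array admissible if it is invariant under permutations of $R$. In both cases $\gamma$, $\lambda$ and the elements of $\M_0$ are admissible.

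\begin{lemma}\label{lem-proj}
We have $m_{ee}+g^0_{ee}=g_{ee}\le8\sigma_e^2\le24\delta$. Moreover, the pairs can be covered by at most $Cl$ sets $B_s$ such that the norm
\[
\N(w)=\max\Big\{n^{-1/2}\|w\|,\ \delta^{-1/2}\sum_s\max_{e\in B_s}|w_e|\Big\}
\]
has the following properties.
\begin{itemize}
\item[(a)] $\N(\sigma)\le C$.
\item[(b)] $\|w\|_\infty+\|Pw\|_\infty+\|P_0w\|_\infty\le C\sqrt\delta\,\N(w)$, and $\N(Pw)+\N(P_0w)\le Cl\,\N(w)$.
\item[(c)] $\|\Pi w\|\le C\sqrt{\tau/\delta}\,\N(w)$ for admissible $w$.
\item[(d)] If $w$ is random and admissible, and $|w_e|_p\le A\sigma_e$ for all $e$, then $|(P_0w)_e|_p\le CA\sqrt\delta$ and $\big|\,\|\Pi w\|\,\big|_p\le CA\sqrt{\tau/\delta}$.
\end{itemize}
\end{lemma}

\subsection{Proof outline of Theorems \ref{thm-upper} and \ref{thm-lower}}

Put $z=P_0\xi$, $y=\Pi\xi$ and $Q=\|y\|^2$. We approximate $\Lambda$ by $W=Q+T$, where $T=T_3+T_4$ and
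\begin{align}
T_3&=-\tfrac13\ip{\gamma}{(z+y)^3-z^3},\label{eq-T3}\\
T_4&=\tfrac14\|P\{\gamma(z+y)^2\}\|^2-\tfrac14\|P_0(\gamma z^2)\|^2-\tfrac1{12}\ip{\lambda}{(z+y)^4-z^4}.\label{eq-T4}
\end{align}
Let $\nu=\E T$. To exhibit the cancellation in $T_4$, set
\[
x=-\tfrac12P_0(\gamma z^2),\qquad G=\tfrac12\Pi(\gamma z^2)+P\{\gamma(zy+\tfrac12y^2)\}.
\]
Since $\frac12P\{\gamma(z+y)^2\}=G-x$,
\begin{equation}\label{eq-T4b}
T_4=\|G\|^2-\ip{y}{2\gamma zx+\tfrac13\lambda z^3}-\ip{y^2}{\gamma x+\lambda(\tfrac12z^2+\tfrac13zy+\tfrac1{12}y^2)}.
\end{equation}
We compare the characteristic function of $W$ with $\psi_0(t)=(1-2\ii t)^{-k/2}$. At low frequencies the difference is of order $|t|\tau$, even though $T_3$ may have size $\sqrt\tau\gg\tau$. At high frequencies both functions are small. The lower bounds follow from examples with $\nu\ge c\tau$. Lemmas \ref{lem-proj}--\ref{lem-high} are proved in Section \ref{sec-lemmas}.

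\subsection{Proof of Theorem \ref{thm-upper}}

We use three further lemmas.

\begin{lemma}\label{lem-exp}
(a) On an event $E_n$ of probability at least $1-n^{-2}$, both MLEs exist and $|\Lambda-W|\le C\tau/\sqrt l$.

(b) We have $|\E T_3|\le Ck\delta$, $\Var(T_3)\le C\tau$, $|T_4|_2\le C\tau$ and
\begin{equation}\label{eq-nu}
\nu\ge\E\|G\|^2-C\sqrt{k\delta\tau}.
\end{equation}
Inequality \eqref{eq-nu} remains true, with the same $\tau$, if $\M$ is replaced by a subspace $\M'$ between $\M_0$ and $\M$, and $k$ by $\dim\M'-\dim\M_0$.
\end{lemma}

\begin{lemma}\label{lem-low}
There is a polynomial $Y$ of degree at most four in the $a_e$, with $\E Y=\nu$ and $|Y|_2\le C\tau$, such that for $|t|\le1$,
\[
\big|\E e^{\ii tW}-\psi_0(t)-\ii t\,\E(Ye^{\ii tQ})\big|\le Ct^2(\tau+\tau^2).
\]
\end{lemma}

Call disjoint sets of pairs $S_1,\ldots,S_{10}$ \emph{$\varepsilon$-balanced} if, for every $j$ and every $w$ in the range of $\Pi$,
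\[
\tfrac12\varepsilon\|w\|^2\le\sum_{e\in S_j}v_ew_e^2\le2\varepsilon\|w\|^2.
\]
Write $S$ for their union.

\begin{lemma}\label{lem-high}
Let $100\,\delta l\le\varepsilon\le1/10$.

(a) Assign each pair independently to $S_j$ with probability $\varepsilon$ for each $j$, and to no set otherwise. The resulting sets are $\varepsilon$-balanced with probability at least $3/4$.

(b) Fix $\varepsilon$-balanced sets and suppose $\varepsilon t^2\delta l\le c$. Let $Y$ be a complex polynomial of degree at most four in the $a_e$. Let $Z$ be a real function of the edges that is affine in $(a_e)_{e\in S}$ when the other edges are fixed. Then
\[
|\E(Ye^{\ii tQ+\ii Z})|\le C|Y|_2\{(1+c\varepsilon^2t^2)^{-k/4}+n^{-3}\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Let $\Delta$ be the expression in braces in \eqref{eq-main}, and let $L=\log(1/\Delta)\le r^{1/4}$. We may assume that $\Delta$ is below a small absolute constant, so that $L$ and $r$ are large. The bounds in the lemmas increase with $\tau$, so we replace $\tau$ by the larger number $\Delta\sqrt r$. Put
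\[
t_0=\sqrt{AL/r},\qquad t_1=1/\tau,\qquad \varepsilon=\varepsilon(t)=\tfrac1{10}\min\{1,t_0/t\}\quad(0<t\le t_1),
\]
where $A$ is a large absolute constant. Then $t_0\le1$. Since $\Delta\ge\delta l$,
\[
\varepsilon\ge\tfrac1{10}\min\{1,\sqrt{AL}\,\Delta\}\ge100\,\delta l,\qquad
\varepsilon t^2\delta l\le t_0t_1\Delta=\sqrt{AL}/r\le c.
\]
Thus Lemma \ref{lem-high} applies for all $0<t\le t_1$. Also
\begin{equation}\label{eq-small}
Lt_0^2(\tau+\tau^2)=AL^2(\Delta/\sqrt r+\Delta^2)\le C\Delta .
\end{equation}
The density of $\chi^2_k$ is at most $C/\sqrt r$. The smoothing inequality of \cite{Esseen} therefore gives
\[
\sup_s|\PP(W\le s)-\PP(\chi^2_k\le s)|\le C\int_0^{t_1}\frac{|\E e^{\ii tW}-\psi_0(t)|}{t}\,dt+\frac C{t_1\sqrt r}.
\]
The last term is $C\Delta$.

Step 1. Consider $t\le\min\{t_0,t_1\}$. By Lemma \ref{lem-low} and Lemma \ref{lem-high} with $Z=0$, the integrand is at most
\[
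C\tau\{(1+ct^2)^{-k/4}+n^{-3}\}+Ct(\tau+\tau^2).
\]
By \eqref{eq-small}, its integral over this range is at most $C\Delta$.

Step 2. Consider $t_0<t\le t_1$. Expand $T$ in the orthogonal monomials $\prod_{e\in I}\bar a_e$, $|I|\le4$. Let $T'$ be the sum of the terms with $|I\cap S|\ge2$. For the random sets of Lemma \ref{lem-high}(a), each term is included with probability at most $600\varepsilon^2$. By Markov's inequality, we can fix $\varepsilon$-balanced sets for which
\[
t^2|T'|_2^2\le Ct^2\varepsilon^2|T|_2^2\le Ct_0^2(\tau+\tau^2).
\]
Write $e^{\ii tT'}=1+\ii tT'+O(t^2T'^2)$ and apply Lemma \ref{lem-high}(b) with $Y=1+\ii tT'$ and $Z=t(T-T')$. We have $\varepsilon t=t_0/10$ and $\Delta\ge1/n$. So for $A$ large, the factor in braces in that lemma is at most $2\Delta^2$, and $|\psi_0(t)|\le\Delta^2$. Hence
\[
|\E e^{\ii tW}-\psi_0(t)|\le C\Delta^2+Ct_0^2(\tau+\tau^2).
\]
Since $\log(t_1/t_0)\le L$, \eqref{eq-small} shows that this range also contributes at most $C\Delta$.

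Step 3. By Lemma \ref{lem-exp}(a) and the density bound, passing from $W$ to $\Lambda$ costs at most $C\tau/\sqrt r+n^{-2}\le C\Delta$. This proves \eqref{eq-main}. If $r\ge l^4$, then $\exp(-r^{1/4})\le1/n\le\delta l\le\tau/\sqrt r$, which gives (a) and (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm-lower}}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Step 1. We show that for each $c_1>0$ there is $c_2>0$ such that, for large $n$,
\begin{equation}\label{eq-crit}
\tau\le\sqrt r\ \text{ and }\ \nu\ge c_1\tau\quad\Longrightarrow\quad K(\bs\beta)\ge c_2\tau/\sqrt r.
\end{equation}
Let $W'=\Lambda$ on $E_n$ and $W'=W$ otherwise, and let $D(s)=\PP(\chi^2_k\le s)-\PP(W'\le s)$. We have $\E Q=k$, and the Efron--Stein inequality gives $\Var(Q)\le\sum_ev_e\E(2|y_e|+m_{ee})^2\le Ck$. By Lemmas \ref{lem-exp}(a) and \ref{lem-low}, for $0<|t|\le1$,
\[
\int D(s)e^{\ii t(s-k)}ds=e^{-\ii tk}\,\frac{\E e^{\ii tW'}-\psi_0(t)}{\ii t}=\nu+O\big(|t|\sqrt r\,\tau+\tau/\sqrt l\big).
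\]
Integrate against $(1-|t|/h)_+$, where $0<h\le1$. The Fourier transform of this function is nonnegative and has integral $2\pi$. Therefore
\[
2\pi\sup_s|D(s)|\ge h\big(\nu-Ch\sqrt r\,\tau-C\tau/\sqrt l\big).
\]
Take $h$ to be a small multiple of $c_1/\sqrt r$. Since $K(\bs\beta)\ge\sup|D|-n^{-2}$ and $\tau/\sqrt r\ge4/n$, \eqref{eq-crit} follows.

Step 2. We prove (b) for the homogeneous null. Decreasing $b$ if necessary, assume $rb/n\le\sqrt r$. Choose equal $\beta_i$ with $v_e=1/b$. Then $\tau=r\delta$ under both nulls, $\gamma^2=1-4/b$ and $\gamma^2-\lambda=2/b$. In this step, $o(1)$ tends to zero as $r\to\infty$, uniformly in $n$ and $b$.

The mean of the homogeneous quartic $T_4$ differs from its mean under Gaussian $\bar a_e$ with the same variances by $\sum_ev_e\lambda_e\kappa_e$, where $\kappa_e$ is the coefficient of $\bar a_e^4$. This coefficient is \eqref{eq-T4b} evaluated at $y=m_e$ and $z=g_e^0$. There $\|y\|_\infty+\|z\|_\infty\le C\delta$ and $\|x\|_\infty\le C\sqrt\delta\,\|z^2\|\le C\delta^2$. Under the homogeneous null, $\Pi$ annihilates admissible arrays (Step 4 of the proof of Lemma \ref{lem-proj}). Hence $|\kappa_e|\le C\delta^2m_{ee}$.

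Now \eqref{eq-T3}, \eqref{eq-T4} and the formula for Gaussian fourth moments give
\[
\nu=b\{B(\pi)-B(\pi^0)\}+O(r\delta^2),
\]
where $\pi=g/b$ and $\pi^0=g^0/b$ are Euclidean projection matrices, and
\[
B(\pi)=\frac{\gamma^2}6\sum_{e,f}\pi_{ef}^3+\frac{\gamma^2}4\sum_{e,f}\pi_{ee}\pi_{ef}\pi_{ff}-\frac\lambda4\sum_e\pi_{ee}^2.
\]
Put $M=\pi-\pi^0$ and $j_e=|e\cap R|$. Since $X^\top X=(n-2)I+\mathbf 1\mathbf 1^\top$,
\[
\pi_{ef}=\frac{|e\cap f|-2/(n-1)}{n-2},\qquad M_{ef}=\frac{|e\cap f\cap R|-j_ej_f/r}{n-2}.
\]
We compare the three sums for $\pi$ and $\pi^0$, starting with the last. As $\pi_{ee}=2/(n-1)$ and $\sum_ej_e^2=(n-2)r+r^2$,
\begin{equation}\label{eq-diag}
\sum_e\{\pi_{ee}^2-(\pi^0_{ee})^2\}=\frac{4k}{n-1}-\sum_eM_{ee}^2=\frac rn\Big\{3-\frac rn+o(1)\Big\}.
\end{equation}
The diagonal of $\pi$ lies in $\M$. The diagonal of $\pi^0$ differs from an element of $\M_0$ by the array $j_e^2/\{r(n-2)\}$, whose squared Euclidean norm is $O(1/(rn))$. So the difference of the middle sums also equals the right side of \eqref{eq-diag}.

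For the first sum, $\sum_fM_{ef}(\pi^0_{ef})^2=0$ because $(\pi^0_{e\cdot})^2$ is admissible. The difference is therefore $3\sum M_{ef}^2\pi_{ef}-2\sum M_{ef}^3$. There are $(1+o(1))rn^2$ ordered pairs $e\ne f$ sharing a node of $R$, and for them $M_{ef}$ and $\pi_{ef}$ are $(1+o(1))/n$. The other nonzero terms are of three kinds:
\begin{itemize}
\item $O(rn)$ terms with $e=f$, each of size $O(n^{-3})$;
\item $O(r^2n)$ terms sharing a node outside $R$, each of size $O(r^{-2}n^{-3})$;
\item $O(r^2n^2)$ terms with $e\cap f=\emptyset$, each of size $O(r^{-3}n^{-3})$.
\end{itemize}
So the difference of the first sums is $(1+o(1))r/n$. Altogether,
\begin{equation}\label{eq-ER}
\nu=r\delta\Big\{\frac{1-4/b}6+\frac{3-r/n}{2b}+o(1)\Big\}\ge r\delta\Big\{\frac16+o(1)\Big\},
\end{equation}
and \eqref{eq-crit} applies.

Step 3. Take the same $\bs\beta$ and the specified null. The space $\M'$ belonging to the homogeneous null lies between $\M_0$ and $\M$, with $\dim\M'-\dim\M_0=1$. By \eqref{eq-T3} and \eqref{eq-T4}, $\nu$ is the sum of its values for $\M'\subset\M$ and for $\M_0\subset\M'$. The first is \eqref{eq-ER}. The second is at least $-C\sqrt{\delta\tau}=-C\delta\sqrt r$ by Lemma \ref{lem-exp}(b). So \eqref{eq-crit} applies again, which completes (b).

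Step 4. We prove (a). Let $\tau^*=\min\{b,rb^2/n\}$. Decreasing $b$, assume $\tau^*\le\sqrt r$. Let $A$ be a large absolute constant. If $\tau^*\le Arb/n$, then (b) suffices. Otherwise $b>A$ and $r<n/A$.

Let $q=2\lfloor\frac12\min\{r,n/b\}\rfloor\ge4$, and define $\vartheta\ge1$ by $\mu'(2\vartheta+2)=1/b$. Among the tested nodes, give $q/2$ the parameter $\vartheta+1$ and $q/2$ the parameter $\vartheta-1$. Call these nodes hubs, and give every other node the parameter $-\vartheta$. Then $b_n=b$ and $c_n\le6$, so $\tau^*/6\le\tau\le\tau^*$. For $j>r$,
\[
v_{jj}\le n\mu'(2\vartheta)+q/4\le8n/b.
\]

Let $\phi$ equal $1$ on the first group of hubs, $-1$ on the second, and $0$ elsewhere. Since $\mu'(1)=\mu'(-1)$, the array $X\phi$ is orthogonal to $\M_0$. Also $\|X\phi\|^2\le qn$. The array $z$ vanishes on pairs inside $R$, and $z_{ij}=z_{1j}$ for $i\le r<j$. Hence
\[
\ip{X\phi}{\gamma z^2}=-q\mu'(1)\tanh(1/2)\sum_{j>r}z_{1j}^2.
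\]
The variational formula for $g^0_{ee}$, tested on the indicator of the pairs containing $j$, gives $\E z_{1j}^2\ge1/v_{jj}\ge\delta/8$. Consequently
\[
\E\|\Pi(\gamma z^2)\|^2\ge\frac{(\E\ip{X\phi}{\gamma z^2})^2}{\|X\phi\|^2}\ge\frac{cqb^2}n\ge c\tau^*.
\]
Further, $\|G\|^2\ge\frac18\|\Pi(\gamma z^2)\|^2-\|zy+\frac12y^2\|^2$, and the last square has mean $O(r\delta)$ by \eqref{eq-mom} below. Since $r\delta<\tau^*/A$, \eqref{eq-nu} gives $\nu\ge(c-C/\sqrt A)\tau^*$. For $A$ large, \eqref{eq-crit} finishes the proof.
\end{proof}

\subsection{Proofs of the supporting lemmas}\label{sec-lemmas}

\begin{proof}[Proof of Lemma \ref{lem-proj}]
Step 1. For $\phi\in\R^n$ we have $\|X\phi\|^2\ge(n-2)b_n^{-1}\sum_j\phi_j^2$. Also
\[
v_{ii}\phi_i=\sum_{j\ne i}v_{ij}(\phi_i+\phi_j)-\sum_{j\ne i}v_{ij}\phi_j,\qquad \sum_{j\ne i}v_{ij}^2\le v_{ii}/4.
\]
The Cauchy--Schwarz inequality gives $|\phi_i|\le2v_{ii}^{-1/2}\|X\phi\|$. Thus $g_{ee}\le8\sigma_e^2$. Finally, $\sigma_e^2\le2b_n/(n-1)\le3\delta$.

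Step 2. We construct the cover. Let $\vartheta=\frac12\log b_n$. Since
\[
\tfrac14e^{-|\beta_i+\beta_j|}\le v_{ij}\le e^{-|\beta_i+\beta_j|},
\]
we have $|\beta_i+\beta_j|\le2\vartheta$ for $i\ne j$. So all but at most two nodes satisfy $|\beta_i|\le\vartheta$. Call these nodes regular. For a regular node, $v_{ii}\ge\frac14(n-3)e^{-|\beta_i|-\vartheta}$, and hence
\begin{equation}\label{eq-geo}
v_{ii}^{-1}\le C\delta e^{|\beta_i|-\vartheta}.
\end{equation}
Each block consists of the pairs $\{i,j\}$ with $i\in I$, $j\in J$ and $i\ne j$, for one of the following choices.
\begin{itemize}
\item $I$ is a single nonregular node, and $J$ contains all other nodes.
\item For an integer $0\le s\le\vartheta$ and a sign $\pm$, $I$ contains the regular nodes with $\pm\beta_i\in[s,s+1)$, and $J$ contains the regular nodes with $|\beta_j|<s+1$.
\end{itemize}
These $O(l)$ blocks cover all pairs. By \eqref{eq-geo}, the block maxima of $\sigma_e$ sum to at most $C\sqrt\delta$, which proves (a).

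On every block, $v_{ij}\asymp\alpha_i\alpha'_j$ for some positive weights $\alpha,\alpha'$. This is trivial for the first type. For the second, $\pm(\beta_i+\beta_j)\ge-1$, so $v_{ij}\asymp e^{\mp\beta_i}e^{\mp\beta_j}$.

Step 3. Let $\mathcal L$ be $\R^n$ or $\Theta_0-\bs\beta$, and fix a node $i_0$. Let $\phi\in\mathcal L$ satisfy $\ip{X\phi}{X\eta}=\eta_{i_0}$ for all $\eta\in\mathcal L$. We claim that, for every block $B$,
\begin{equation}\label{eq-l1}
\sum_{e\in B}v_e|(X\phi)_e|\le C.
\end{equation}
The space $\mathcal L$ is preserved when an odd function is applied to each coordinate. For real $t$, we may therefore take $\eta_i=1(\phi_i>t)-1(-\phi_i>t)$. Summing over ordered pairs gives
\[
\sum_{i\ne j}v_{ij}(\phi_i+\phi_j)\{1(\phi_i>t)-1(-\phi_j>t)\}=\eta_{i_0}\le1.
\]
Every term is nonnegative, and the same holds with $\ge$ in place of $>$. Thus
\begin{equation}\label{eq-level}
\sum_{i\ne j}v_{ij}|\phi_i+\phi_j|\,1(t\text{ lies weakly between }\phi_i\text{ and }-\phi_j)\le2.
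\end{equation}

Suppose first that $I$ and $J$ are disjoint and nonempty. Draw $i\in I$ and $j\in J$ independently, with probabilities proportional to $\alpha$ and $\alpha'$. Put $U=\phi_i$, $U'=-\phi_j$ and $Z=(\sum_I\alpha_i)(\sum_J\alpha'_j)$. Let $t$ be a median of $U'$, and $t'$ a median of $U$.

Given $U$, the point $t$ lies weakly between $U$ and $U'$ with probability at least $1/2$, and then $|U-U'|\ge|U-t|$. So \eqref{eq-level} gives $\E|U-t|\le C/Z$. Likewise $\E|U'-t'|\le C/Z$. Since $|t-t'|\le2\E|U-t|$, we obtain $\E|U-U'|\le C/Z$, which is \eqref{eq-l1}.

In general, color the nodes red or blue by fair coins. Apply the disjoint case to the red part of $I$ and the blue part of $J$, and average. Each pair of the block is kept with probability at least $1/4$, so \eqref{eq-l1} follows.

Step 4. Write the projection of $w$ onto $X\mathcal L$ as $X\eta$. Then $\eta_{i_0}=\ip{X\phi}{w}$, so \eqref{eq-l1} gives $\|\eta\|_\infty\le C\sqrt\delta\,\N(w)$. This proves (b), because there are $O(l)$ blocks and projections do not increase $\|\cdot\|$.

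Consider the homogeneous null. If $\phi$ is supported on $R$ and sums to zero, then $X\phi$ is orthogonal to every admissible array, and in particular to $\M_0$. Such arrays $X\phi$ form a space of dimension $k$, which must be the range of $\Pi$. So $\Pi w=0$ for admissible $w$.

Consider the specified null. Let $Pw=X\eta$, let $X\phi$ be in the range of $\Pi$, and put $\zeta_i=\sum_{j\ne i}v_{ij}(\phi_i+\phi_j)$. Then $\zeta_i=0$ for $i>r$, and
\[
\ip{X\phi}{w}=\sum_{i\le r}\zeta_i\eta_i,\qquad \sum_i\zeta_i^2/v_{ii}\le2\|X\phi\|^2.
\]
Therefore
\[
\|\Pi w\|^2\le\min\Big\{\|w\|^2,\ 2\sum_{i\le r}v_{ii}\eta_i^2\Big\}\le C\min\{n,\ rn\delta/c_n\}\,\N(w)^2.
\]
The last minimum is $\tau/\delta$, proving (c). Part (d) follows from the same formulas by Minkowski's inequality and (a).
\end{proof}

The variable $y_e=\sum_fm_{ef}\bar a_f$ has variance $m_{ee}$, and $|m_{ef}|\le C\sqrt{m_{ee}\delta}$. Similar statements hold for $z_e$. Bernstein's inequality and Lemma \ref{lem-proj}(d) therefore give
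\begin{equation}\label{eq-mom}
|y_e|_p\le C\sqrt{m_{ee}},\qquad |z_e|_p\le C\sigma_e,\qquad |x_e|_p\le C\delta,
\end{equation}
where the first two bounds hold for every fixed $p$. Since $|m_{ef}|\le(m_{ee}+m_{ff})/2$, we also have
\begin{equation}\label{eq-cube}
\sum_{e,f}v_ev_f|m_{ef}|\{g_{ef}^2+(g^0_{ef})^2\}\le Ck\delta.
\end{equation}
Write $\partial_e=\partial/\partial a_e$ and $D_e\Phi=\Phi|_{a_e=1}-\Phi|_{a_e=0}$. We use the identity $\E(\bar a_e\Phi)=v_e\E D_e\Phi$ and the Efron--Stein inequality $\Var(\Phi)\le\sum_ev_e\E(D_e\Phi)^2$.

\begin{proof}[Proof of Lemma \ref{lem-exp}]
(a) Let $E_n$ be the event that $|y_e|\le C\sqrt{m_{ee}l}$ and $|z_e|\le C\sigma_e\sqrt l$ for all $e$. Bernstein's inequality gives the stated probability. On $E_n$ we have $\N(y)+\N(z)\le C_1\sqrt l$ and $\|y\|^2\le Ckl$. Put $\rho=\sqrt{\delta l}\le l^{-7/2}$.

For $e=\{i,j\}$, define
\[
h_e(s)=\frac{\mu(\beta_i+\beta_j+s)-p_e}{v_e}-s,\qquad H_e(s)=\int_0^sh_e.
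\]
The first four derivatives of $h_e$ are bounded on $[-1,1]$ by an absolute constant, and $h_e(s)=\frac12\gamma_es^2+\frac16\lambda_es^3+O(s^4)$ there. For $u=X\phi$,
\[
\ell^*(u):=\ell(\bs\beta+\phi)-\ell(\bs\beta)=\ip\xi u-\tfrac12\|u\|^2-\sum_ev_eH_e(u_e).
\]

Step 1. The restricted likelihood equations are $u=z-P_0h(u)$. Consider the ball $\{u\in\M_0:\N(u)\le2C_1\sqrt l\}$, on which $\|u\|_\infty\le C\rho$. By Lemma \ref{lem-proj}(b), the right side has Lipschitz constant at most $Cl\rho\le1/2$ for $\N$ there, and it maps the ball into itself. By concavity, its fixed point $u$ gives the restricted MLE. The same argument in $\M$ gives the unrestricted maximizer $u^1$, with $\|u^1\|_\infty\le C\rho$.

Since $\N(h(u))\le C\rho\sqrt l$, Lemma \ref{lem-proj}(b) yields
\[
\|u-z\|_\infty\le C\rho^2,\qquad \N(u-z)\le C\rho l^{3/2}.
\]
Thus $w=h(u)-\frac12\gamma z^2$ satisfies $\N(w)\le C\rho^2\sqrt l$, and $\|u-z-x\|_\infty=\|P_0w\|_\infty\le C\rho^3$. The array
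\[
w'=w-\gamma zx-\tfrac16\lambda z^3=\gamma z(u-z-x)+\tfrac12\gamma(u-z)^2+\tfrac16\lambda(u^3-z^3)+O(u^4)
\]
then satisfies $\N(w')\le C\rho^3l^{3/2}$. Both $w$ and $w'$ are admissible.

Step 2. Since $y$ is orthogonal to $u$, Taylor's formula gives
\begin{align*}
2\{\ell^*(u+y)-\ell^*(u)\}
&=Q-2\ip y{h(u)}-\ip{y^2}{h'(u)+\tfrac13h''(u)y+\tfrac1{12}h'''(u)y^2}+O(\rho^3Q)\\
&=Q+T_3+T_4-\|G\|^2-2\ip y{w'}+O(\rho^3Q).
\end{align*}
The second line uses \eqref{eq-T4b} and the expansions
\[
h'(u)=\gamma(z+x)+\tfrac12\lambda z^2+O(\rho^3),\quad h''(u)=\gamma+\lambda z+O(\rho^2),\quad h'''(u)=\lambda+O(\rho).
\]
We have $\rho^3Q\le C\tau\rho l^2$. By Lemma \ref{lem-proj}(c),
\[
|\ip y{w'}|\le\|y\|\,\|\Pi w'\|\le C\sqrt{k\delta\tau}\,\rho l^3\le C\tau\rho l^3.
\]

Step 3. The gradient of $\ell^*$ on $\M$ at $u+y$ is $-G'$, where
\[
G'=\Pi h(u)+P\{h(u+y)-h(u)\}.
\]
On the segment from $u+y$ to $u^1$, the Hessian is $-I+O(\rho)$ in operator norm. Hence
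\[
2\{\ell^*(u^1)-\ell^*(u+y)\}=\{1+O(\rho)\}\|G'\|^2.
\]
Lemma \ref{lem-proj}(c) gives $\|G\|\le C\sqrt\tau\,l$ and
\[
\|G'-G\|\le\|\Pi w\|+C\rho^2\|y\|\le C\rho\sqrt\tau\,l.
\]
So this increment is $\|G\|^2+O(\tau\rho l^2)$. Adding Step 2, we obtain $|\Lambda-W|\le C\tau\rho l^3\le C\tau/\sqrt l$.

(b) By \eqref{eq-mom} and Lemma \ref{lem-proj}(d),
\[
\big|\,\|G\|\,\big|_4\le C\sqrt\tau,\qquad \big|\,\|y\|\,\big|_4\le C\sqrt k,\qquad \big|\,\|\Pi(2\gamma zx+\tfrac13\lambda z^3)\|\,\big|_4\le C\sqrt{\delta\tau}.
\]
The three terms in \eqref{eq-T4b} thus have $L^2$ norms $O(\tau)$, $O(\sqrt{k\delta\tau})$ and $O(k\delta)$. By \eqref{eq-cube},
\[
\E T_3=-\tfrac13\sum_{e,f}v_ev_f\gamma_e\gamma_f\{g_{ef}^3-(g^0_{ef})^3\}=O(k\delta).
\]
This proves the bound on $T_4$ and \eqref{eq-nu}. Replacing $\M$ by $\M'$ leaves $z$ and $x$ unchanged and can only decrease $g_{ee}$ and $\|\Pi w\|$. So the same proof applies to $\M'$.

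Finally, $\partial_eT_3=-2G_e$, and
\[
\partial_e^2T_3=-2\ip{\gamma y}{g_e^2}-2\ip{\gamma z}{m_e(g_e+g_e^0)},\qquad \partial_e^3T_3=-2\ip\gamma{g_e^3-(g_e^0)^3}.
\]
By Cauchy--Schwarz,
\[
\sum_ev_e\ip{\gamma y}{g_e^2}^2\le\sum_ev_eg_{ee}\ip{y^2}{g_e^2}\le C\delta^2Q.
\]
The other two inner products have $L^2$ norms at most $C\delta\sqrt{m_{ee}}$. Since $|D_eT_3|\le\sum_{j=1}^3|\partial_e^jT_3|$, the Efron--Stein inequality gives $\Var(T_3)\le C(\tau+k\delta^2)\le C\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-low}]
Put $F=e^{\ii tQ}$. Since $\partial_eQ=2y_e$ and $\partial_ey_e=m_{ee}$,
\begin{equation}\label{eq-DF}
D_eF=2\ii ty_eF+O\big(|t|(m_{ee}+y_e^2)\big).
\end{equation}

Step 1. We treat linear statistics. For a deterministic array $w$, \eqref{eq-DF} gives
\[
\E(\ip w\xi F)=\sum_ev_ew_e\E D_eF=2\ii t\,\E(\ip{\Pi w}\xi F)+O(|t|\,\|w\|\sqrt{k\delta}).
\]
Apply this first to $\Pi w$, using $|1-2\ii t|\ge1$, and then to $w$. It follows that
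\begin{equation}\label{eq-lin}
|\E(\ip w\xi F)|\le C|t|\,\|w\|\sqrt{k\delta}.
\end{equation}

Step 2. We treat cubic statistics. For constants $|\alpha_j|\le1$, let
\[
A=\Pi\{\gamma(\alpha_1z^2+\alpha_2zy+\alpha_3y^2)\},\qquad J=\ip\xi A=\ip yA.
\]
Both $T_3$ and $\ip\gamma{y^3}$ have this form. By \eqref{eq-mom} and Lemma \ref{lem-proj}(d), $\E\|A\|^2\le C\tau$. Since $A_e$ is quadratic, $D_eA_e=\partial_eA_e+(\frac12-a_e)\omega_e$, where $\omega_e=\partial_e^2A_e$ is deterministic. Explicitly,
\begin{align*}
\partial_eA_e&=\ip{\gamma m_e}{(2\alpha_1z+\alpha_2y)g_e^0+(\alpha_2z+2\alpha_3y)m_e},\\
|\omega_e|&\le C\ip{|m_e|}{g_e^2+(g^0_e)^2}.
\end{align*}
Hence $|D_eA_e|_2\le C\delta\sqrt{m_{ee}}$. By \eqref{eq-cube}, the variable $U=\sum_ev_e(\frac12-a_e)\omega_e$ satisfies $|U|\le Ck\delta$. Moreover, since $\ip{m_f}{g_f^0}=0$,
\[
\sum_ev_e\partial_eA_e=\sum_fv_f\gamma_fm_{ff}(\alpha_2z_f+2\alpha_3y_f).
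\]
This is a linear statistic $\ip w\xi$ with $\|w\|^2\le Ck\delta$.

The product rule for $D_e$ gives
\[
\E(JF)=\sum_ev_e\E\{F\,D_eA_e+A_e\,D_eF+(1-2a_e)D_eA_e\,D_eF\}.
\]
By \eqref{eq-lin}, the first sum is $\E(UF)+O(|t|k\delta)$. By \eqref{eq-DF} and Cauchy--Schwarz, the second is $2\ii t\,\E(JF)+O(|t|\sqrt{\tau k\delta})$, and the third is $O(|t|k\delta)$. Solving for $\E(JF)$ yields
\begin{equation}\label{eq-cub}
\E(JF)=\E(UF)+O(|t|\tau).
\end{equation}
At $t=0$, this shows that $\E U=\E J$.

Step 3. We treat $Q$ itself. For $\Phi_e=y_eF$,
\[
\partial_e\Phi_e=(m_{ee}+2\ii ty_e^2)F,\qquad \partial_e^2\Phi_e=(6\ii tm_{ee}y_e-4t^2y_e^3)F,
\]
and $\E\sup_{a_e\in[0,1]}|\partial_e^3\Phi_e|\le C|t|m_{ee}^2$. Taylor's formula gives $D_e\Phi_e=\partial_e\Phi_e+(\frac12\gamma_e-\bar a_e)\partial_e^2\Phi_e$, up to an error bounded by this supremum. Also $\E(\bar a_e\partial_e^2\Phi_e)=v_e\E D_e\partial_e^2\Phi_e=O(|t|m_{ee}^2)$. Since $\E(QF)=\sum_ev_e\E D_e\Phi_e$, we obtain
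\[
(1-2\ii t)\E(QF)-k\E F=3\ii t\,\E\Big(F\sum_ev_e\gamma_em_{ee}y_e\Big)-2t^2\E(F\ip\gamma{y^3})+O(|t|k\delta).
\]
By \eqref{eq-lin} and \eqref{eq-cub}, the right side is $O(|t|\tau)$. So $\psi(t)=\E F$ satisfies
\[
\psi'(t)=\frac{\ii k}{1-2\ii t}\psi(t)+O(|t|\tau).
\]
The function $\psi_0$ solves this equation without the error term, and $|\psi_0(t)|$ decreases in $|t|$. Integrating $(\psi/\psi_0)'$ gives $|\psi(t)-\psi_0(t)|\le Ct^2\tau$.

Finally, $\E e^{\ii tW}=\psi(t)+\ii t\,\E(TF)+O(t^2|T|_2^2)$. Take $Y=U+T_4$, with $U$ corresponding to $J=T_3$, and apply \eqref{eq-cub} and Lemma \ref{lem-exp}(b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-high}]
(a) We use the following case of the matrix Chernoff inequality [\cite{Tropp}, Theorem 1.1]. Suppose independent positive semidefinite $k\times k$ matrices have norms at most $B$, and their sum has mean $\varepsilon I$. Then the eigenvalues of the sum lie in $[\varepsilon/2,2\varepsilon]$, except with probability at most $2ke^{-\varepsilon/(8B)}$.

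Apply this to the quadratic forms $1(e\in S_j)v_ew_e^2$ on the range of $\Pi$. Their norms are at most $v_em_{ee}\le6\delta$. The total failure probability is at most $20n\cdot n^{-2}\le1/4$.

(b) A monomial of degree at most four avoids one of the five sets $S_{2j-1}\cup S_{2j}$. So $Y$ is a sum of five orthogonal polynomials, the $j$th of which does not involve the $j$th set. It suffices to bound the conditional expectation of $e^{\ii tQ+\ii Z}$ given all edges outside one such set, say $S_1\cup S_2$. Call it $\varphi$.

After conditioning, the phase is the sum of a function of $(a_e)_{e\in S_1}$, a function of $(a_f)_{f\in S_2}$, and $2t\sum_{e\in S_1,f\in S_2}m_{ef}a_ea_f$. Let $a'$ be an independent copy of $a$, and put $w=\sum_{f\in S_2}(a_f-a_f')m_f$. This array lies in the range of $\Pi$. The Cauchy--Schwarz inequality gives
\[
|\varphi|^2\le\E\prod_{e\in S_1}\theta_e(2tw_e),\qquad \theta_e(s)=|\E e^{\ii sa_e}|.
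\]
For $|s|\le\pi$, we have $\theta_e(s)^2=1-2v_e(1-\cos s)\le e^{-cv_es^2}$.

By balance, $w_e$ has variance at most $4\varepsilon m_{ee}$, and its summands are at most $24\delta$ in absolute value. Bernstein's inequality gives $\|w\|_\infty\le C\sqrt{\varepsilon\delta l}$, except with probability $n^{-6}$. Then $\|2tw\|_\infty\le\pi$. Using balance again,
\[
|\varphi|^2\le\E e^{-s^2\|w\|^2/2}+n^{-6},\qquad s^2=c\varepsilon t^2.
\]

Let $\Gamma$ be an independent standard Gaussian vector in the range of $\Pi$. Then $\Gamma_f=\ip\Gamma{m_f}$ has variance $m_{ff}$, so $\|s\Gamma\|_\infty\le\pi$ except with probability $n^{-6}$. Therefore
\[
\E e^{-s^2\|w\|^2/2}=\E e^{\ii s\ip\Gamma w}=\E\prod_{f\in S_2}\theta_f(s\Gamma_f)^2\le\E e^{-c\varepsilon s^2\|\Gamma\|^2}+n^{-6}.
\]
Since $\|\Gamma\|^2\sim\chi^2_k$, we conclude that $|\varphi|^2\le(1+c\varepsilon^2t^2)^{-k/2}+2n^{-6}$.
\end{proof}

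\end{document}
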